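# A short proof of Airy line ensemble convergence at the rough-smooth boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhita, Dauvergne and Finn proved that the Temperleyan backbone paths of the two-periodic Aztec diamond converge to the Airy line ensemble at the rough-smooth boundary. We give a much shorter proof, for every value of the weight. It rests on one determinantal inequality: near the boundary, a forest path is dominated by a loop-erased walk which starts with the drift of the smooth phase and may switch, once, to a drift along the boundary. The inequality also shows that backtracks have polylogarithmic size.

## 1. Introduction

A large two-periodic Aztec diamond has frozen corners, a smooth centre and a rough region between them. At the inner interface both phases are random, so no local rule marks where one ends. Temperley's bijection supplies a family of lattice paths, the backbone, which follows this interface. These paths are defined globally and can backtrack or wind. Chhita, Dauvergne and Finn [CDF26] nevertheless identified their limit.

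**Theorem 1** (informal version of Theorem 2.1). *At the rough-smooth boundary, the height function converges to the Airy surface plus independent smooth-phase noise.*

**Theorem 2** (informal version of Theorem 2.2). *The last backbone paths running from the south side to the west side converge to the Airy line ensemble, jointly with the height function. The label of the last one determines the height of the smooth region.*

Theorem 2 is the main result of [CDF26]. We reprove both statements without using any result of that paper.

### 1.1. Previous work on the model

Chhita and Johansson [CJ16] wrote the inverse Kasteleyn matrix as a double contour integral. Beffara, Chhita and Johansson [BCJ18] deduced that averaged height differences converge to the Airy point process. These two results are our integrable inputs, as they are in [CDF26]. The smooth phase was described as a drifted spanning tree in [BCJ22]. Uniform estimates on the rough side, close to those of Section 8, appear in [JM22]. The passage between massive and drifted trees by Doob transforms is developed in [BHS22, Rey24].

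Several ideas below come from [CDF26]: running Wilson's algorithm given the backbone, comparing heights at the first visit to a slit, using the diagonal as a barrier, and trapping a branch behind a backtrack. The new ingredient is Proposition 5.3. It replaces the nested-backtrack analysis and the rings of local couplings in [CDF26]. Our argument also needs no estimates on the anti-diagonal, no computer algebra, and no extension of [BCJ18] to unbounded intervals.

### 1.2. Outline of the paper

Section 2 states the results and Section 3 sketches the proof. Section 4 is combinatorial. Section 5 contains the basic tools, Section 6 controls the paths, and Section 7 proves the theorems. The contour integral estimates are postponed to Section 8.

Constants $C,\delta>0$ depend on $a$ and may change from line to line. We write *whp* for "with probability $1-o(1)$".

## 2. Definitions and main results

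### 2.1. The two-periodic Aztec diamond

Vertices are the points of $\mathbb Z^2$ with odd coordinate sum, and faces are those with even sum. A vertex is white if its first coordinate is odd, and black otherwise. Edges join vertices differing by $\pm e_1$ or $\pm e_2$, where $e_1=(1,1)$ and $e_2=(-1,1)$. A face with odd coordinates is an *$a$-face* if their sum is $2\bmod 4$, and a *$b$-face* otherwise.

Fix $a\in(0,1)$. Edges around $a$-faces have weight $a$, and all others have weight $1$. For $n\in4\mathbb N$, let $\mathbb P$ be the weighted dimer measure on the vertices in $[-n,n]^2$. Let $\mathbb P_a$ be the full-plane smooth phase. Both are invariant under rotation by $\pi$.

### 2.2. Height functions

Set $h(-n,-n)=-n$. When we cross an edge counterclockwise about its white endpoint, $h$ rises by $1$ if the edge is vacant and falls by $3$ if it is a dimer. On the bottom, left, top and right sides, $h(u)$ equals $u_1$, $u_2$, $-u_1$ and $-u_2$ respectively. The *central height* $H_n$ is the integer nearest to the average of $h$ over the faces with $\|f\|_\infty\le n^{3/4}$.

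### 2.3. Temperley's bijection

A white vertex is *south* if it lies just below an $a$-face, and *north* otherwise. For each dimer $\{v,v+e\}$ with $v$ white, draw the directed edge from $v$ to $v+2e$. This gives the *south forest* and the *north forest*, which do not cross.

White points with first coordinate $\pm(n+1)$ are *sinks*. White vertices in the top and bottom rows are *sources*. The paths starting from sources form the *backbone*. For $1\le j\le n/2$, let $\mathcal S_j^-$ and $\mathcal N_j^-$ be the paths from $(4j-3-n,-n)$ and $(4j-1-n,-n)$. Let $\mathcal N_j^+$ and $\mathcal S_j^+$, in that order, be the paths from the two antipodal sources. By planarity there is an index $I$ such that $\mathcal S_j^-$ ends on the west side exactly when $j\le I$.

### 2.4. Main results

Put $c=a/(1+a^2)$, $\xi_c=-\frac12\sqrt{1-2c}$ and $u_*=n(\xi_c,\xi_c)$. Define
$$c_0=\frac{(1-2c)^{2/3}}{(2c(1+c))^{1/3}},\qquad \lambda_1=\frac{\sqrt{1-2c}}{2c_0},\qquad \lambda_2=\frac{(1-2c)^{3/2}}{2cc_0^2},$$
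$$P_n(t,x)=u_*+2^{1/3}\lambda_2n^{2/3}t\,(1,-1)+2^{5/3}\lambda_1n^{1/3}(x-t^2)(1,0).$$
Let $[t,x]_n$ be the $a$-face nearest to $P_n(t,x)$. Let $B_1\subset B_2\subset B_3$ be the discs about $u_*$ of radii $n^{0.8}$, $n^{0.85}$ and $n^{0.9}$.

Write $(\mathcal A_i)$ for the stationary Airy line ensemble and $\mathcal A(t,x)=\#\{i:\mathcal A_i(t)\ge x\}$. Write $h_\infty$ for the height function of $\mathbb P_a$, normalized to have mean zero on $a$-faces.

**Theorem 2.1.** *For every finite $S\subset\mathbb R^2$,*
$$(H_n-h([u]_n))_{u\in S}\Rightarrow(4\mathcal A(u)+X_u)_{u\in S}.$$
*The $X_u$ are i.i.d. copies of $h_\infty$ at an $a$-face, independent of $\mathcal A$.*

A *mollifier* is a sequence of sets of faces with size tending to infinity and diameter $o(n^{1/3})$, over which the average of $\mathbb E_ah_\infty$ tends to zero. Sets of $a$- and $b$-faces qualify, and so do growing squares. Let $\bar h(u)$ be the average of $h$ over a mollifier within distance $o(n^{1/3})$ of $[u]_n$.

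Fix $L\ge0$. Let $\mathcal A_i^{n,+}(t)$ and $\mathcal A_i^{n,-}(t)$ be the supremum and infimum of
$$\{x:\ P_n(t',x)\in\mathcal S^-_{I+1-i}\cap B_1\text{ for some }|t'-t|\le Ln^{-1/3}\}.$$

**Theorem 2.2.** *Whp, $H_n=4I-n-1$. Moreover*
$$\big(H_n-\bar h(u),\ \mathcal A_i^{n,+}(t),\ \mathcal A_i^{n,-}(t)\big)\Rightarrow\big(4\mathcal A(u),\ \mathcal A_i(t),\ \mathcal A_i(t)\big),$$
*jointly over any finite or countable family of $u$, $t$ and $i$. The same holds with $\mathcal N^-_{I-i}$ in place of $\mathcal S^-_{I+1-i}$.*

The statement in [CDF26] uses an $n^{3/4}\times n^{1/2}$ box inside $B_1$ and rounds to faces. The resulting functions lie between $\mathcal A_i^{n,-}$ and $\mathcal A_i^{n,+}$ up to $o(1)$, so they have the same limit.

## 3. Proof sketch and an auxiliary result

Near $u_*$ the inverse Kasteleyn matrix is a small perturbation of its smooth-phase value, once it is conjugated by the right exponential. That exponential is the Doob transform which turns the southward drift of the smooth phase into a northwest drift. Cramer's rule then shows that a south forest path heads south, heads northwest, or switches once from the first direction to the second.

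All backbone paths therefore cross $B_3$ in the same sense, and planarity allows each of them only one crossing. A height estimate on the diagonal forces the paths with labels near $I$ to make this crossing. We obtain the following along the way. Throughout, $\ell=\lceil\log^4n\rceil$.

**Theorem 3.1.** *Whp the following holds for all $I-n^{0.6}\le j\le I$. The path $\mathcal S_j^-$ meets $B_1$. If it visits $z\in B_2$ before $z'\in B_2$, then $z'-z$ is within $O(\ell)$ of a vector making angle at most $1/\log n$ with the northwest direction.*

We call these paths *strands*. Between strands, the height is a constant plus a local winding number. The height differences of [BCJ18] thus count strands, which gives the theorems.

## 4. Forests, heights and winding

For an $a$-face $f$, let $\pi_f$ be the forest path from $f-(0,1)$. Let $\operatorname{Wind}(f)$ be its signed number of counterclockwise crossings of the upward ray from its starting point. The following is a form of the height-winding relation of [KPW00].

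**Lemma 4.1.**
1. *The forests have no cycles. The path from a source ends at one of the two sinks on the lines of slope $\pm1$ through that source.*
2. *If $\pi_f$ ends at $(-n-1,y)$, then $h(f)=y+1-4\operatorname{Wind}(f)$.*
3. *Take a segment with an endpoint on the top or bottom side. Where a backbone path first meets it, the height is within $O(1)$ of the height at the source.*

*Proof.* Let the dimer at a white vertex $v$ have direction $\vartheta\in\mathbb R$. Let $f_\beta$ be the face adjacent to $v$ in direction $\beta\in(\vartheta,\vartheta+2\pi)$. By the height rule, $\kappa=h(f_\beta)-2\beta/\pi$ does not depend on $\beta$.

The face in direction $\vartheta+3\pi/4$ from the next vertex of the path is one unit higher than $f_{\vartheta+\pi/4}$. So $\kappa$ is constant along a forest path when $\vartheta$ is lifted continuously. A cycle would change $\vartheta$ by $\pm2\pi$, and hence $\kappa$ by $\mp4$, so there are none.

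For a simple path $\gamma:[0,1]\to\mathbb R^2$, lift $\arg(\gamma(t)-\gamma(s))$ continuously to $s<t$. This shows that the total turning is the increment of $\arg(\gamma(t)-\gamma(0))$ plus the increment of $\arg(\gamma(1)-\gamma(s))$. In (3), the first angle stays in a half-plane and the second omits the direction of the segment. The turning is thus bounded, which proves (3).

When the path ends at a sink, the second angle stays in a half-plane, which fixes the lift of the final direction. The boundary heights give:

- $\kappa=y$ at the sink $(-n-1,y)$, for $\vartheta\in(-3\pi/2,-\pi/2)$;
- $\kappa=-y-2$ at the sink $(n+1,y)$, for $\vartheta\in(-\pi/2,\pi/2)$;
- $\kappa=x-3$ at the source $(x,-n)$, for $\vartheta\in(0,\pi)$.

From $(x,-n)$, a west sink is reached with $\vartheta\in(\pi/2,3\pi/2)$, so $y=x+1$. An east sink has $y=1-x$. Top sources follow by rotation, proving (1).

For (2), start with $\vartheta\in(-3\pi/2,\pi/2)$, so that $h(f)=\kappa+1$. The final direction then lies in $(-3\pi/2,-\pi/2)+2\pi\operatorname{Wind}(f)$. ∎

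By (1) and planarity we have the following facts.

- For $j\le I$, the path $\mathcal S_j^-$ ends at $(-n-1,4j-2-n)$.
- The path $\mathcal N_j^+$ ends on the east side exactly when $j\le I$. Hence rotation by $\pi$ preserves $I$.
- If $\mathcal S_I^+$ ends on the west side, it shares the sink of $\mathcal S_I^-$.
- For $j>I$, the paths $\mathcal S_j^-,\mathcal N_j^-,\mathcal S_{j+1}^-$ end at consecutive east sinks.

The sources with label $j$ have height $4j-n+O(1)$.

Under $\mathbb P_a$, all south paths coalesce almost surely [BCJ22, Section 8]. Stopping two of them on a low row and arguing as in (2) gives $h_\infty(f)=-4\operatorname{Wind}(f)$ up to a global constant. Reflection in a vertical line through an $a$-face negates the winding. So the constant is zero, $h_\infty$ is symmetric on $a$- and $b$-faces, and it has opposite means on the other two classes of faces.

We use three random walks with steps $\pm2e_1,\pm2e_2$. Each has transition probabilities $p(v,v')=\frac c2\psi(v')/\psi(v)$ for an exponential $\psi$. The *south walk* has $\psi(v)=a^{v_2/2}$ and the *north walk* has $\psi(v)=a^{-v_2/2}$. The *northwest walk* has $\psi=\varphi$, where
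$$\varphi(v)=q^{(v_1-v_2)/2},\qquad q=\frac{1-\sqrt{1-2c}}{\sqrt{2c}}.$$
These are probabilities because $q^2+q^{-2}=2/c-2$, an identity which also gives $q^2<a$. Each walk drifts in the direction of its name.

**Lemma 4.2.** *Given the south backbone, the path from a south vertex to the backbone or a sink is a loop-erased south walk. The analogous statement holds for the north forest.*

*Proof.* A spanning south forest rooted at the sinks comes from a dimer configuration exactly when each component of its planar dual contains one north sink. In that case the configuration is unique. Which north vertices share a dual component depends only on the forest paths joining boundary points, hence only on the backbone.

The number of dimers pointing upward from their white vertex is deterministic. So the weight of a configuration is proportional to $a^{2k}$, where $k$ counts upward south edges. This is proportional to the product of $p$ over the forest. Wilson's algorithm [Wil96] finishes the proof. ∎

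## 5. Basic tools

### 5.1. Kernel and height estimates

Let $K$ be the Kasteleyn matrix of [CJ16]. For black $b$ with $b_1+b_2\equiv1\bmod4$, its entries at $b+e_1,b+e_2,b-e_1,b-e_2$ are $a,\mathrm i,1,a\mathrm i$. For the other black vertices they are $1,a\mathrm i,a,\mathrm i$.

By [Ken97], distinct edges $(v_i,b_i)$ are all present with probability $\det[K(b_i,v_i)K^{-1}(v_j,b_i)]$. The same formula holds under $\mathbb P_a$ with the decaying full-plane inverse $\mathbb K^{-1}$. Put $\Delta=K^{-1}-\mathbb K^{-1}$.

Let $D$ be the diagonal from $(-n,-n)$ to $(n,n)$, and set $\sigma(u)=u_1+u_2-2n\xi_c$. We use three regions:

- the window $W_T=\{u:|u-u_*|\le Tn^{2/3},\ \sigma(u)\ge-Tn^{1/3}\}$;
- the central box $Q=\{u:\|u\|_\infty\le2n^{3/4}\}$;
- the smooth zone $\Sigma$, which is the union of $Q$ and the $\ell^2$-neighbourhood of the segment of $D$ joining the point with $\sigma=n^{0.4}$ to its antipode.

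The next two results are proved in Section 8.

**Proposition 5.1.** *Let $w$ be white and $b$ black.*

(a) *If $w,b\in W_T$, then $|\Delta(w,b)|\le C_Tn^{-1/3}e^{-(\sigma(w)+\sigma(b))/(2n^{1/3})}\varphi(b)/\varphi(w)$.*

(b) *If $w,b$ are within $10\ell^2$ of a point of $B_3$, then $|\Delta(w,b)|\le n^{-0.04}\varphi(b)/\varphi(w)$.*

(c) *If $w,b$ are within $10\ell^2$ of a point of $\Sigma$, or both lie in $Q$, then $|\Delta(w,b)|\le e^{-n^\delta}$.*

The *barriers* are the segment of $D$ from $(-n,-n)$ to $B_1$ and its rotation by $\pi$.

**Lemma 5.2.** *Whp, $|h|\le n^{0.6}$ on the vertical axis and $h\le-n^{0.65}$ on the barriers.*

### 5.2. Comparison with two walks

Fix one of the two forests. Let $p$ be the transition matrix of its walk, $\psi$ the associated exponential and $G$ the Green function. For a self-avoiding path $\gamma=(v_0,\dots,v_k)$, let $m(\gamma)$ be the total probability of the finite walks with loop erasure $\gamma$. By [LL10, Chapter 9],
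$$m(\gamma)=p(\gamma)\det G_\gamma=p(\gamma)\prod_{j=0}^kG^{\{v_0,\dots,v_{j-1}\}}(v_j,v_j).\tag{5.1}$$
Here $p(\gamma)$ is the product of the transition probabilities, $G_\gamma$ is the restriction of $G$ to $\gamma$, and $G^A$ is the Green function killed on $A$. Define $\tilde m$ in the same way for the northwest walk. Write $\mathbb P(\gamma)$ for the probability that the forest contains the directed path $\gamma$.

**Proposition 5.3.** *Let $\varepsilon\le n^{-0.01}$. Suppose that $|\Delta(w,b)|\le\varepsilon\varphi(b)/\varphi(w)$ for all $w,b$ within $10\ell^2$ of $v_0$. Then for $k\le\ell^2$,*
$$\mathbb P(\gamma)\le2\,\mathbb P_a(\gamma)+C\varepsilon\sum_{i=0}^km(v_0,\dots,v_i)\,\tilde m(v_i,\dots,v_k).\tag{5.2}$$
*Under $\mathbb P_a$ the forest path from $v_0$ is an infinite loop-erased walk. In particular $\mathbb P_a(\gamma)\le m(\gamma)$.*

*Proof.* We treat the south forest; the north case is identical. Put $\phi=\varphi/\psi$. This function is harmonic for $p$, and its Doob transform is the northwest walk.

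*Step 1: the kernel is a gradient.* Let $\varsigma(v)=(-1)^{v_2/2}\psi(v)$. From the entries of $K$, the full-plane operator $K^*K$ has no entries between south and north vertices. On south vertices it equals $(2+2a^2)\varsigma(1-p)\varsigma^{-1}$.

For south vertices $w,v,v'$, where $vv'$ is an edge with midpoint $b$, define $\theta_w$ by
$$K(b,v)K^{-1}(w,b)=\frac{\varsigma(v)}{\varsigma(w)}\,p(v,v')\,\theta_w(v,v').$$
Then $\theta_w$ is antisymmetric. If $K^{-1}$ is replaced by $\mathbb K^{-1}=(K^*K)^{-1}K^*$, we get $\theta_w(v,v')=G(v,w)-G(v',w)$.

At a north vertex, the equation $K^{-1}K=1$ is a nontrivial linear relation among the four surrounding values of $\theta_w$. Every gradient satisfies this relation, because $K^*K$ is block diagonal. So the relation says that the circulation of $\theta_w$ vanishes. On a lattice square of side $2\ell^2$ centred at $v_0$ we may therefore write
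$$\theta_w(v,v')=g(v,w)-g(v',w),\qquad g=G+E.$$

By hypothesis, the increments of $E(\cdot,w)$ at $v$ are at most $C\varepsilon\phi(v)/\phi(w)$. Along each lattice direction $\phi$ changes by a fixed factor different from $1$. Choose $E(\cdot,w)$ to vanish at the corner where $\phi$ is smallest. Summing a geometric series gives
$$|E(v,w)|\le C\varepsilon\,\phi(v)/\phi(w).$$

*Step 2: Cramer's rule.* The determinantal formula gives
$$\mathbb P(\gamma)=p(\gamma)\det\big[g(v_i,v_j)-g(v_{i+1},v_j)\big]_{0\le i,j<k}.$$
By row operations, this determinant equals that of $g_\gamma$ with its last column replaced by ones. Put $Y=G_\gamma^{-1}E_\gamma$ and $e=G_\gamma^{-1}\mathbf1$. Cramer's rule and (5.1) give
$$\mathbb P(\gamma)=m(\gamma)\det(1+Y)\,\big[(1+Y)^{-1}e\big](v_k).\tag{5.3}$$

We have $G_\gamma^{-1}=1-R$, where $R$ is the first-return kernel of $\gamma$. Thus $e(v)\in[0,1]$ is the probability of never returning to $\gamma$. Taking $E=0$ gives $\mathbb P_a(\gamma)=m(\gamma)e(v_k)$, which is the law of the loop-erased walk.

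Since $\phi$ is positive and harmonic, $R\phi\le\phi$. Hence $|Y(v,w)|\le C\varepsilon\phi(v)/\phi(w)$. After conjugation by $\phi$, the matrix $Y$ has entries $O(\varepsilon)$ and size $k+1\ll1/\varepsilon$. So $|\det(1+Y)|\le2$, and (5.3) yields
$$\mathbb P(\gamma)\le2m(\gamma)\Big(e(v_k)+C\varepsilon\sum_{i=0}^k\frac{\phi(v_k)}{\phi(v_i)}\Big).$$

Finally, $G^A(v,v)$ is at least $1$, decreases with $A$, and is unchanged by a Doob transform. So (5.1) gives $m(\gamma)\phi(v_k)/\phi(v_i)\le m(v_0,\dots,v_i)\,\tilde m(v_i,\dots,v_k)$. ∎

### 5.3. Consequences

A *block* is a path of $\ell$ steps. It is a *south block* if its displacement has length at least $\delta_0\ell$ and makes angle at most $1/\log n$ with the south direction. Here $\delta_0>0$ is a small constant. North and northwest blocks are defined in the same way.

**Lemma 5.4.** *The following statements, and their rotations by $\pi$, hold whp.*
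1. *Cut any south forest path in $B_3$ into consecutive blocks. It consists of south blocks, then at most one arbitrary block, then northwest blocks. The same holds for the north forest, with north blocks in place of south blocks.*
2. *Every block of the south forest that starts in $\Sigma$, or avoids the backbone, is a south block.*
3. *Every forest path avoiding the backbone has horizontal width at most $n^{0.6}$.*

*Proof.* A drifted walk spends expected time $O(k+1)$ within distance $3k$ of its start. So the paths of length $k$ from a given vertex have total $m$- or $\tilde m$-mass $O(k+1)$.

Now let $k\le2\ell$. Walks with more than $C\ell$ steps contribute mass $e^{-\delta\ell}$. By Hoeffding's inequality, the shorter walks stay within $\delta\ell/\log n$ of their mean trajectory, up to mass $e^{-\delta\log^2n}$. A loop erasure is a subsequence of its walk. Hence, up to mass $e^{-\delta\log^2n}$, all its blocks point in the direction of the drift.

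Apply (5.2) and Proposition 5.1(b) with $k=2\ell$. If $i\ge\ell$, the first block of $\gamma$ belongs to the factor $m$. If $i\le\ell$, the second block belongs to the factor $\tilde m$. By a union bound, whp any two consecutive blocks of the south forest in $B_3$ have the first one south or the second one northwest. This gives (1).

In $\Sigma$ the sum in (5.2) is negligible, by Proposition 5.1(c). Off the backbone we use Lemma 4.2. This gives (2). For (3), the walk in Lemma 4.2 stops within $Cn$ steps except with probability $e^{-\delta n}$, and its horizontal coordinate is a symmetric walk. ∎

Call a south vertex $v$ *rising* if its path reaches the row $v_2+2\ell$ within $\ell^2$ steps, without first going below the row $v_2$.

**Lemma 5.5.** *For $v\in W_T$, we have $\mathbb P(v\text{ is rising})\le C_Tn^{-1/3}e^{-\sigma(v)/n^{1/3}}+e^{-\delta\ell}$.*

*Proof.* Sum (5.2) over the possible paths, stopped on the row $v_2+2\ell$, and use Proposition 5.1(a). The first term contributes at most twice the expected number of visits of the south walk to that row, which is at most $e^{-\delta\ell}$.

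In the second term, $v_i$ lies on or above the row $v_2$. The south walk spends expected time $O(1)$ there. From any starting point, the northwest walk spends expected time $O(1)$ on the final row. So the second term contributes $O(\varepsilon)$. ∎

For an $a$-face $f$, let $\operatorname{Wind}'(f)$ count only the crossings made in the first $\ell^2$ steps of $\pi_f$. Define the *level*
$$\lambda(f)=h(f)+4\operatorname{Wind}'(f).$$
For any face $g$, choose a nearest $a$-face $f$ by a periodic rule and set $X(g)=h(g)-\lambda(f)$. This is a function of the dimers within $O(\ell^2)$ of $g$. Under $\mathbb P_a$ it equals $h_\infty(g)$ except with probability $e^{-\delta\ell^2}$.

**Lemma 5.6.** *Let the faces below all lie in $W_T$, or all lie in $\frac12Q$.*
1. *For fixed $r$ and $k$, the law of the dimers within distance $r$ of $k$ faces is within $o(1)$ of its law under $\mathbb P_a$, uniformly in the faces.*
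2. *$X(g)$ agrees with a fixed function of the dimers within distance $r$ of $g$, except with probability $Ce^{-\delta r}+o(1)$.*
3. *The average of $X$ over a mollifier tends to $0$ in probability. So does its average over all faces in $\frac12Q$.*

*Proof.* The quantity $\mathbb K^{-1}(w,b)\varphi(w)/\varphi(b)$ is bounded, being a combination of two values of the northwest Green function. So (1) follows from the determinantal formula and Proposition 5.1(a), (c).

For paths of length $\ell^2$, the second term of (5.2) has total mass $O(\varepsilon\ell^6)$. Thus any event for such a path has probability at most twice its smooth-phase probability plus $O(n^{-1/4})$. A south walk is at or above its initial row after time $r$ with probability $O(e^{-\delta r})$. This proves (2), and also gives $\mathbb E X(g)^4\le C$.

It follows that $\mathbb E[X(g)X(g')]=\mathbb E_a[h_\infty(g)h_\infty(g')]+o(1)$ uniformly. Smooth-phase covariances tend to zero with distance, so the averages in (3) tend to $0$ in $L^2$. ∎

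## 6. Global path control

In this section $n$ is large and we work on the event of Lemmas 5.2 and 5.4. All arguments are deterministic.

If $\mathcal S_j^-$ meets the vertical axis, then $|4j-n|\le2n^{0.6}$ by Lemma 4.1(3). If its source is not within $O(1)$ of the axis, and lies on the opposite side from its sink, it must meet the axis. Applying this to $\mathcal S_I^-$ or $\mathcal S_{I+1}^-$ gives $|4I-n|\le3n^{0.6}$. By Lemma 4.1(3) again,
$$\text{backbone paths with label }j\ge I-n^{0.6}\text{ avoid the barriers.}\tag{6.1}$$

A *passage* of a backbone path is a maximal subpath in $B_3$ that meets $B_2$. Left and right always refer to the direction of travel.

**Lemma 6.1.**
1. *Every south passage has a point above $D$. Every north passage starts below $D$.*
2. *Suppose a segment in $B_2$ joins two disjoint south passages and does not otherwise meet them. Then it lies on the left of one and on the right of the other.*
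3. *A south backbone path has at most one passage.*

*Proof.* By Lemma 5.4(1), a south passage either enters near the top of $\partial B_3$ or exits near its northwest point. Along a north passage, $z_2-z_1$ increases by $\delta\ell$ on every block but one. This gives (1).

Along a south passage, $\chi(z)=-2z_1-z_2$ increases by $\delta\ell$ on every block but one. So all south passages enter through the half-circle $\{\chi<\chi(u_*)\}$ and exit through the opposite one. Disjoint crosscuts with this property are parallel, which gives (2).

Suppose one path had several passages. Join a closest pair of distinct ones by a shortest segment in $B_2$. By (2), this segment would connect the two sides of a simple crosscut of the diamond without crossing it. This proves (3). ∎

**Lemma 6.2.** *Let $j\ge I-n^{0.6}$.*
1. *If $\mathcal S_j^-$ meets $D$, its first visit is in $B_1$ and has $\sigma\le n^{0.4}$. From its first visit to $B_2$ until it leaves $B_3$, all its blocks are northwest.*
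2. *If $\mathcal S_j^\pm$ ends on the west side, then after a passage it stays above $D$ and outside $B_2$.*

*Proof.* Near $D\cap\Sigma$ and near $D\cap(-B_1)$, all blocks but one of a south path point south or southeast. So a visit there is both preceded by a point above $D$ and followed by a point below $D$.

Bottom sources lie below $D$ and west sinks lie above it. Such a visit is therefore not the first visit in (1), and not the last visit in (2). By (6.1), these visits lie in $B_1$ and have $\sigma\le n^{0.4}$. In particular they belong to the unique passage. This proves (2).

In (1), the passage starts below $D$. If it had a south block within $O(\ell)$ of $B_2$, it would have entered near the top of $\partial B_3$, which is above $D$. Lemma 5.4(1) now gives the claim. ∎

Every $\mathcal S_j^-$ with $j\le I$ meets $D$, so Theorem 3.1 follows.

**Lemma 6.3.** *The path $\mathcal S_{I+1}^-$ stays below $D$, and $\mathcal N_{I+1}^+$ stays above $D$.*

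*Proof.* By rotation it suffices to prove the first claim. Suppose it fails, and let $j>I$ be maximal such that $\mathcal S_j^-$ meets $D$. Its first visit $z$ lies in $B_1$, which is west of the vertical axis. Hence $j<n/2$, and $\mathcal S_{j+1}^-$ lies below $D$.

After $z$, the path $\mathcal S_j^-$ runs to the northwest point of $\partial B_3$. Take a north vertex adjacent to it there, on its right. The north path from this vertex is confined between $\mathcal S_j^-$ and $\mathcal N_j^-$, so it first meets the backbone on $\mathcal N_j^-$. From that point, step to a south vertex on the right of $\mathcal N_j^-$. Its south path first meets the backbone on $\mathcal S_{j+1}^-$.

We have built a curve from above $D$ to $\mathcal S_{j+1}^-$ that avoids $\mathcal S_j^-$. By Lemma 5.4(3) its width is $O(n^{0.6})$, so its last visit to $D$ is southwest of $z$. But the part of $\mathcal S_j^-$ before $z$ separates that point from $\mathcal S_{j+1}^-$ in the region below $D$. This is a contradiction. ∎

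**Lemma 6.4.** *A south backbone path that meets $B_2$ is either some $\mathcal S_j^-$ with $j\le I$, or else $\mathcal S_I^+$ ending at the sink of $\mathcal S_I^-$.*

*Proof.* By Lemmas 6.1(1) and 6.3, neither $\mathcal S_{I+1}^-$ nor $\mathcal N_{I+1}^+$ meets $B_2$. The disc $B_2$ meets $\mathcal S_I^-$, so these two paths shield it from all $\mathcal S_j^\pm$ with $j>I$.

Every remaining candidate runs from the top side to the east side. Such a path has $\mathcal S_I^-$ on its right, and it lies on the right of $\mathcal S_I^-$. By Lemma 6.1(2) it has no passage. ∎

Let $\nu(u)$ be the number of $j\le I$ such that $u$ lies strictly on the left, or southwest, side of $\mathcal S_j^-$.

**Proposition 6.5.** *Let $f$ be an $a$-face with $v=f-(0,1)\in B_1$ and $\nu(v)\le n^{0.6}$. Put $j=I-\nu(v)$. If $j<I$, assume that $v$ is at distance at least $\ell^2$ from $\mathcal S_{j+1}^-$. Then $\pi_f$ ends at the sink of $\mathcal S_j^-$, and*
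$$\lambda(f)=4j-n-1.$$

*Proof.* Until it meets the backbone, $\pi_f$ consists of south blocks. By Theorem 3.1, the strand $\mathcal S_j^-$ passes below $v$ within distance $O(n^{0.8})$. If $j<I$, the strand $\mathcal S_{j+1}^-$ passes above $v$ and misses this nearly vertical descent. So $\pi_f$ meets the backbone inside $B_2$. By Lemma 6.4 it joins $\mathcal S_j^-$, or possibly $\mathcal S_I^+$ when $j=I$. In both cases the sink is the one claimed.

From step $\ell^2$ until it leaves $B_3$, the path satisfies $\chi>\chi(v)$. Afterwards it stays above $D$ and outside $B_2$, by Lemma 6.2(2). So after step $\ell^2$ it avoids the eastward ray from $v$.

This part of the path starts and ends outside the quadrant $v+[0,\infty)^2$. Its net number of crossings of the upward ray is therefore zero. Thus $\operatorname{Wind}'(f)=\operatorname{Wind}(f)$, and Lemma 4.1(2) applies. ∎

## 7. Convergence to the Airy line ensemble

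**Lemma 7.1.** *Whp, $H_n=4I-n-1$.*

*Proof.* Let $f$ be an $a$-face on $D$ with $\sigma(f)=n^{1/2}+O(1)$. By Lemma 6.2(1), it lies to the right of $\mathcal S_I^-$. So $\lambda(f)=4I-n-1$ by Proposition 6.5.

Whether two neighbouring $a$-faces have equal levels depends on $O(\ell^4)$ edges. Under $\mathbb P_a$ the levels differ with probability at most $e^{-\delta\ell^2}$. In $\Sigma$, Proposition 5.1(c) bounds the total variation distance between $\mathbb P$ and $\mathbb P_a$ on these edges by $e^{-n^\delta}e^{C\ell^5}$.

Hence whp $\lambda=4I-n-1$ along $D$ from $f$ to the origin, and throughout $Q$. By Lemma 5.6(3), the average defining $H_n$ differs from this integer by $o(1)$ in probability. ∎

**Lemma 7.2.** *Let $u\in W_T$ and $r\le n^{1/3}$. Then*
$$\mathbb P(\text{a strand passes within distance }r\text{ of }u)\le C_T\,rn^{-1/3}+o(1),\tag{7.1}$$
$$\mathbb P(\nu(u)\ne0)\le C_Te^{-\sigma(u)/n^{1/3}}+o(1).\tag{7.2}$$
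*If $r=o(n^{1/3})$, then whp every face $g$ within distance $r$ of $u$ satisfies*
$$h(g)=H_n-4\nu(u)+X(g).\tag{7.3}$$

*Proof.* By Theorem 3.1, a strand crosses the row of south vertices nearest to $u$ within an interval of length $O(\ell)$. Its last vertex on that row in $B_2$ is rising. If the strand passes within distance $r$ of $u$, this vertex is within $C(r+\ell)$ of $u$. Lemma 5.5 and a union bound give (7.1).

If $\nu(u)\ne0$, then $\mathcal S_I^-$ crosses this row to the east of $u$, up to $O(\ell)$. Since it crosses $D$ at $\sigma\le n^{0.4}$ and heads northwest, the crossing lies in $W_{CT}$. Summing Lemma 5.5 along the row gives (7.2).

By (7.2), whp $\nu$ vanishes at $u+(n^{1/2},0)$. The paths are disjoint, so $\nu(u)=O(n^{1/2})$. By (7.1), whp no strand comes within $r+2\ell^2$ of $u$. Proposition 6.5 and Lemma 7.1 now give (7.3). ∎

We use [BCJ18, Theorem 1.1] in the following form. The constant $c_0$ is corrected as noted in [CDF26].

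> Fix finitely many times $t$ and finitely many disjoint intervals $[x,x']$. To each endpoint $(t,x)$ is attached a set of $a$-faces, with size tending to infinity and diameter $o(n^{1/3})$. It lies within $O(n^{1/3})$ of $P_n(t,x)$, and on it $\sigma=\sigma(P_n(t,x))+o(n^{1/3})$. The average of $h/4$ over the set attached to $(t,x')$, minus its average over the set attached to $(t,x)$, converges in law to $\mathcal A(t,x)-\mathcal A(t,x')$. The convergence is joint over the times and intervals.

*Proof of Theorem 2.2.* The first claim is Lemma 7.1. Write $\nu_n(t,x)=\nu(P_n(t,x))$. By Theorem 3.1, $\sigma$ varies by $o(n^{1/3})$ along a piece of strand of diameter $O(n^{1/3})$. So by (7.1), whp $\nu=\nu_n(t,x)$ on the set attached to $(t,x)$.

That set is a mollifier. By (7.3) and Lemma 5.6(3), the quoted theorem therefore says that
$$\nu_n(t,x)-\nu_n(t,x')\Rightarrow\mathcal A(t,x)-\mathcal A(t,x'),$$
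jointly over disjoint intervals.

Given $x_1<\dots<x_k<x_{k+1}=M$, apply this to the intervals $[x_i,x_{i+1}-\eta]$. Let $\eta\to0$ using (7.1), and then $M\to\infty$ using (7.2). We obtain
$$\nu_n\Rightarrow\mathcal A\quad\text{in finite-dimensional distributions.}\tag{7.4}$$

By (7.3) and Lemma 5.6(3), $H_n-\bar h(u)-4\nu_n(u)\to0$ in probability.

Next fix $i,t,x$. By Theorem 3.1, $\mathcal A_i^{n,+}(t)-\mathcal A_i^{n,-}(t)=o(1)$ whenever either of the two is bounded. By (7.1), whp $\mathcal S^-_{I+1-i}$ stays at distance more than any given $o(n^{1/3})$ from $P_n(t,x)$. Hence whp the three events
$$\{\mathcal A_i^{n,+}(t)<x\},\qquad\{\mathcal A_i^{n,-}(t)<x\},\qquad\{\nu_n(t,x)<i\}$$
occur or fail together. Since $\mathcal A_i(t)<x$ exactly when $\mathcal A(t,x)<i$, the joint convergence follows from (7.4). Countable families follow from finite ones.

Finally, $\mathcal N^-_{I-i}$ runs between $\mathcal S^-_{I-i}$ and $\mathcal S^-_{I+1-i}$. A south vertex adjacent to it on its right cannot reach the sink of $\mathcal S^-_{I-i}$. By Proposition 6.5, inside $B_1$ the path $\mathcal N^-_{I-i}$ is therefore within $O(\ell^2)$ of $\mathcal S^-_{I+1-i}$, and has the same limit. ∎

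*Proof of Theorem 2.1.* By (7.3), (7.4) and the symmetry of $h_\infty$, it remains to show that the variables $X([u]_n)$ are asymptotically independent of each other and of $\nu_n$. By Lemma 5.6(2), it is enough to treat events $A_u$ depending on the dimers within a fixed distance of $[u]_n$.

Condition on all dimers outside the balls of a fixed radius $r$ about the faces $[u]_n$. Whp $4\nu_n(u)=H_n-\lambda(f_u)$, where $f_u$ is an $a$-face at distance about $10\ell^2$ from $[u]_n$. The right side is determined by the conditioning.

By the Gibbs property, the $A_u$ are conditionally independent, and their conditional probabilities depend only on the dimers at the boundaries of the balls. By Lemma 5.6(1), each such probability converges in law to its counterpart under $\mathbb P_a$. The measure $\mathbb P_a$ is the minimal ergodic Gibbs measure of slope zero, so it is tail trivial [She05, Theorem 9.1.1]. These counterparts therefore tend to $\mathbb P_a(A_u)$ as $r\to\infty$. ∎

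## 8. Correlation kernel and estimates

### 8.1. The formula for the inverse Kasteleyn matrix

Let $J(\omega)=(\omega-\sqrt{\omega^2+2c})/\sqrt{2c}$, with the branch satisfying $|J|<1$ off $\mathrm i[-\sqrt{2c},\sqrt{2c}]$. Put
$$\Phi_u(\omega)=\omega^{n/2}J(\omega)^{-u_1/2}J(1/\omega)^{u_2/2}.$$
Since $|J(\pm\mathrm i)|=q$, we have $|\Phi_u(\mathrm i)|=1/\varphi(u)$.

Let $w,b$ have all coordinates in $(-n,0)$, and let $\sqrt{2c}<r<1$. In centred coordinates, [CJ16, Theorem 2.3 and Corollary 2.4] state that
$$\Delta(w,b)=\oint_{|\omega_1|=r}\oint_{|\omega_2|=1/r}\frac{\Phi_{w+(1,0)}(\omega_1)}{\Phi_{b+(0,1)}(\omega_2)}\,\frac{U(\omega_1,\omega_2)}{\omega_2^2-\omega_1^2}\,d\omega_2\,d\omega_1,\tag{8.1}$$
where
$$U=U_0+U_1J(\omega_2)^{|b_1|}+U_2J(1/\omega_1)^{|w_2|}+U_3J(\omega_2)^{|b_1|}J(1/\omega_1)^{|w_2|}.$$
The $U_i$ come from a finite list of functions that do not depend on $n$ and are analytic for $\sqrt{2c}<|\omega_1|,|\omega_2|<1/\sqrt{2c}$. In particular, $U$ is uniformly bounded near the unit torus.

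Write $\omega=\mathrm ie^z$ and $F_u(z)=\log(\Phi_u(\omega)/\Phi_u(\mathrm i))$. With $A=-u_1/2$ and $B=-u_2/2$,
$$F_u(z)=\tfrac n2z+A\Lambda(z)-B\Lambda(-z),\qquad\Lambda(0)=0,\qquad\Lambda'(z)=-(1-2ce^{-2z})^{-1/2}.$$
Thus $\Lambda(z)=-z+\sum_{k\ge1}\beta_k(e^{-2kz}-1)$ with every $\beta_k>0$. For small real $s$, it follows that
$$F_u(s)=\frac{\sigma(u)\,s}{2\sqrt{1-2c}}+O(|A-B|s^2+n|s|^3),\tag{8.2}$$
$$\operatorname{Re}F_u(s+\mathrm i\theta)=F_u(s)-\sum_{k\ge1}\beta_k\,(Ae^{-2ks}-Be^{2ks})(1-\cos2k\theta).\tag{8.3}$$

### 8.2. Proof of Proposition 5.1

*Part (a).* Use the contours $\operatorname{Re}z_1=-\eta$ and $\operatorname{Re}z_2=\eta$, where $\eta=Mn^{-1/3}$ and $M$ is large given $T$. In $W_T$ we have $|A-B|\le CTn^{2/3}$, so all terms of the sum in (8.3) have the same sign. Hence
$$\pm\operatorname{Re}F_u(\mp\eta+\mathrm i\theta)\le C_T-\frac{\sigma(u)\eta}{2\sqrt{1-2c}}-\delta n\eta\sin^2\theta.$$
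The denominator in (8.1) is at least $\delta\eta$, and each Gaussian integral is $O((n\eta)^{-1/2})$. This gives (a).

*Part (c).* Let $u\in D$ satisfy $\sigma(u)\ge n^{0.4}$ and $u_1\le-n^{3/4}$. Then $A=B$, and the same contours give $\pm\operatorname{Re}F_u\le C-\delta n^{1/15}$. Replacing $u$ by $w$ or $b$ costs a factor $e^{C\ell^2}$. Rotation handles the opposite half of $D$.

Near the origin we use [CJ16, Theorem 2.3] directly, since it holds throughout the diamond. It writes $\Delta$ as four integrals over the unit torus. Each integrand is a bounded function times two factors, one for each variable $e^{\mathrm i\theta}$, of modulus
$$\Big(\frac{2c|\cos\theta|}{1+Z}\Big)^{k}\Big(\frac{(1+Z)^2}{2c}\Big)^{n/4},\qquad Z=\sqrt{1-4c^2\cos^2\theta}.$$
Here $k=n/2+O(n^{3/4})$ when $w$ and $b$ are within $O(n^{3/4})$ of the origin. Each factor is then at most $(2c)^{n/4}e^{Cn^{3/4}}$, and $2c<1$.

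*Part (b).* Let $u\in B_3$. The function $F_{u_*}/n$ does not depend on $n$, is odd, and equals $-\alpha_0z^3+O(z^5)$ with $\alpha_0>0$. By the Chester–Friedman–Ursell normal form [CFU57], there is a conformal coordinate $\zeta(z)$ on a fixed neighbourhood of $0$ in which
$$F_u/n=-\zeta^3+\alpha\zeta+\beta.$$
The coordinate is real on the real axis, $\alpha$ and $\beta$ are real, and all three depend analytically on $u/n$. At $u=u_*$ we have $\alpha=\beta=0$ and $\zeta$ is odd. So $|\alpha|\le\rho^2$ for some $\rho=Cn^{-0.05}$.

Fix small constants $\theta_0,\delta_1>0$. For $|\theta|\le\theta_0$ take the two contours
$$\zeta=\mp s(\theta)+\mathrm i\theta,\qquad s(\theta)=n^{-1}+\delta_1(|\theta|-\rho)_+.$$
On them,
$$\pm\operatorname{Re}(F_u-n\beta)=-ns\,(3\theta^2-s^2+\alpha)\le1-\delta_1n\theta^2(|\theta|-\rho)_+.$$

Repeat these arcs with period $\mathrm i\pi$ in $z$, and join the copies by vertical segments. For small $\delta_1$, equation (8.3) gives $\pm\operatorname{Re}F_{u_*}\le-\delta n$ on the segments. By continuity the same holds for $F_u-n\beta$, so the segments contribute an exponentially small amount.

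Replacing $u$ by $w$ or $b$ changes $F_u$ by $O(\ell^2|z|)$. This is $o(1)$ for $|\theta|\le2\rho$, and is dominated by the cubic decay elsewhere. Near the singularities, the denominator in (8.1) is at least $\delta(|\theta_1-\theta_2|+1/n)$. The integral is therefore at most $C\rho\log n\cdot\varphi(b)/\varphi(w)$, which proves (b). ∎

### 8.3. Proof of Lemma 5.2

The logarithm of the weight of a configuration is affine in $h$. By Holley's inequality, heights are therefore stochastically monotone in their boundary values. The martingale argument of [CEP96, Theorem 21] uses only this property, and gives
$$\mathbb P(|h(f)-\mathbb Eh(f)|>t)\le2e^{-\delta t^2/n}.$$
So it suffices to show that $\mathbb Eh=O(1)$ on the vertical axis and $\mathbb Eh\le-\delta n^{0.7}$ on the first barrier.

*The axis.* Reflection in the line $u_1=1$ preserves colours and weights. Hence $-h(2-u_1,u_2)$ is the height function of the same model on the diamond translated by $(2,0)$. On the boundary of the overlap of the two diamonds, both height functions equal $-u_1u_2/n+O(1)$. By monotonicity their means differ by $O(1)$ everywhere on the overlap. Therefore $\mathbb Eh(0,u_2)=O(1)$.

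*The barrier.* Let $u=(k,k)$ with $k$ even. Let $\mathsf e$ and $\mathsf e'$ be the southwest and northeast edges of the $a$-face $(k-1,k-1)$. The height rule gives
$$d_k:=\mathbb E[h(k,k)-h(k-2,k-2)]=4\big(\mathbb P(\mathsf e)-\mathbb P(\mathsf e')\big).$$
The two edges have equal probability under $\mathbb P_a$. By Proposition 5.1(c) and the bound $|d_k|\le4$, the increments with $n\xi_c\le k\le0$ sum to $O(n^{0.4})$.

Now let $-n+2<k<n\xi_c$. On the circles $r=1-1/n$, the terms $U_1,U_2,U_3$ in (8.1) are exponentially small. By [CJ16, (3.11)], the $U_0$ term can be written with a single pole. This gives
$$\frac{d_k}4=\frac1{(2\pi\mathrm i)^2}\oint\oint\frac{\Phi_u(\omega_1)}{\Phi_u(\omega_2)}\,\frac{V(\omega_1,\omega_2)}{\omega_2-\omega_1}\,d\omega_2\,\frac{d\omega_1}{\omega_1}+O(e^{-\delta n}),$$
where $V$ is analytic and independent of $k$ and $n$. On the unit circle $\omega=\mathrm ie^{\mathrm i\theta}$, the diagonal values in [CJ16, Lemma 3.2] give
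$$V(\omega,\omega)=\frac c2\,\frac{|J(\omega)|^{-2}-|J(\omega)|^2}{|\omega^2+2c|}=\operatorname{Re}\,(1-2ce^{-2\mathrm i\theta})^{-1/2}=:R(\theta)>0.$$

We have $\operatorname{Re}F_u(\mathrm i\theta)=0$ and $F_u'(\mathrm i\theta)=ns(\theta)$, where $s=\frac12-\frac{|k|}nR$. Deform the contours to $z_1=\mathrm i\theta-\delta s(\theta)$ and $z_2=\mathrm i\theta+\delta s(\theta)$. They exchange order where $s<0$, which produces the residue $\frac1{2\pi}\int_{\{s<0\}}R\,d\theta$.

On the new contours $\pm\operatorname{Re}F_u\le-\delta ns^2$, and $|\omega_2-\omega_1|\ge\delta(|\theta_1-\theta_2|+|s(\theta_1)|)$. The remaining double integral is thus at most
$$C\int e^{-\delta ns(\theta)^2}\log\big(2+1/|s(\theta)|\big)\,d\theta.$$

With $y=2ce^{-2\mathrm i\theta}$ we have $R'=\operatorname{Im}[y(1-y)^{-3/2}]$. The argument of $y(1-y)^{-3/2}$ has nonzero $\theta$-derivative, because $\operatorname{Re}\frac y{1-y}>-\frac12$. So $R'$ has only simple zeros, and $\{|s|\le t\}$ has measure $O(\sqrt t)$ uniformly in $k$. The last integral is therefore $O(n^{-1/4}\log n)$.

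Finally, $R(0)=1/(2|\xi_c|)$ and $R$ is even. If $k=n\xi_c-x$, then $\{s<0\}$ contains an interval of length $\delta\sqrt{x/n}$. Hence
$$d_k\ge\delta\sqrt{x/n}-Cn^{-1/5}.$$
Summing from the origin gives $\mathbb Eh(k,k)\le-\delta x^{3/2}n^{-1/2}+Cxn^{-1/5}+Cn^{0.4}$. On the barrier $x\ge n^{0.8}/2$, so this is at most $-\delta n^{0.7}$. ∎
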